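\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Bb}{\mathcal{B}_\bullet}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Real toric manifolds associated with flag nestohedra}
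\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S12, 14M25, 05A05, 05E45, 52B05}
\keywords{real toric manifolds, flag nestohedra, graph associahedra, alternating permutations, discrete Morse theory, cohomology rings}

\begin{abstract}
Choi and Yoon expressed the rational Betti numbers of the real toric manifold of a chordal nestohedron as numbers of alternating permutations.
We prove such a formula for every flag nestohedron, and in particular for every graph associahedron.
The permutations index a homology basis of embedded tori, and we compute the cup product in the dual basis.
EL-shellability, on which the chordal case rests, fails in this generality.
It is replaced by a Morse matching that exists for all building sets.
We also disprove the unimodality conjecture of Choi and Yoon for venustus building sets.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

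A Delzant polytope determines a smooth projective toric variety, whose real points form a \emph{real toric manifold}.
The mod $2$ Betti numbers of this manifold are the entries $h_k$ of the $h$-vector of the polytope \cite{DJ}.
Its rational Betti numbers $\beta_k$ depend on more than the face numbers, and they have a combinatorial description only for special families.

We study the family of nestohedra.
A \emph{building set} on a finite set $S$ is a collection $\B$ of nonempty subsets that contains the singletons and the union of any two intersecting members.
Its maximal members are its \emph{components}, and $\B$ is \emph{connected} if $S\in\B$.
We write $\B|_I=\{J\in\B \colon J\subseteq I\}$.
The \emph{nestohedron} $P_\B$ is the Minkowski sum of the coordinate simplices indexed by $\B$.
It is a Delzant polytope \cite{Pos}, and $X^\R_\B$ denotes its real toric manifold.

A building set is \emph{flag} if every non-singleton member is a disjoint union of two members.
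This is equivalent to flagness of the polytope $P_\B$; see \cite{PRW,Ais}.
Two subclasses have been studied.
\begin{itemize}
\item The connected vertex sets of a graph $G$ form a flag building set $\B(G)$.
Choi and Park \cite{CP15} computed $\beta_k(X^\R_{\B(G)})$ from the \emph{$a$-numbers} of the induced subgraphs, which are defined by a signed recursion.
Choi and Yoon later found a positive recursion under the addition of an edge \cite{CYdec} and proved extremal results \cite{CYtur}.
\item A building set on $[n+1]=\{1,\ldots,n+1\}$ is \emph{chordal} if deleting the least element of a non-singleton member always gives a member \cite{PRW}.
In this case Choi and Yoon \cite[Theorem~1.1]{CY} proved that $\beta_k(X^\R_\B)$ counts the alternating $\B|_I$-permutations with $|I|=2k$.
They also showed that this count is wrong for cycle graphs.
\end{itemize}
For an arbitrary building set, a theorem of Rains \cite{Rains} reduces the problem to the cohomology of certain posets, which then remains to be computed.

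To obtain a counting formula for all flag building sets, we order the members of $\B$ rather than the elements of $S$.
An \emph{ordering} of $\B$ is a list $J_1,\ldots,J_N$ of its non-singleton members such that
$$
\B_t=\{\text{singletons}\}\cup\{J_1,\ldots,J_t\}
$$
is a building set for every $t$.
It is a \emph{flag ordering} if each $J_t$ is a disjoint union of two members of $\B_{t-1}$.
This is a slight variant of the notion used by Volodin \cite{Vol} and Aisbett \cite{Ais} for $\gamma$-vectors.
Every flag building set has a flag ordering, and Lemma~\ref{lem:order} gives an explicit one.

Let $x=(x_1x_2/\cdots/x_{2k-1}x_{2k})$ be a permutation on a subset of $[n+1]$.
Put $e_j=\{x_{2j-1},x_{2j}\}$ and $I_j=e_1\cup\cdots\cup e_j$.
The \emph{time} $\tau_j$ is the least $t$, if there is one, such that $e_j$ lies in a single component of $\B_t|_{I_j}$.
We call $x$ \emph{$\Bb$-alternating} if
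\begin{itemize}
\item $x_{2j-1}>x_{2j}$ and $\tau_j$ exists for all $j$, and
\item whenever $j$ is the first index after $i$ with $\tau_j>\tau_i$, the component of $\B_{\tau_i}|_{I_j}$ containing $e_i$ meets $e_j$.
\end{itemize}
For the permutohedron with a natural ordering, these are the ordinary alternating permutations.
The following is our main result.

\begin{theorem}\label{main}
Let $\B$ be a connected flag building set on $[n+1]$, with any flag ordering. Then
$$
\beta_k(X^\R_\B)=\sum_{I\in\binom{[n+1]}{2k}}\#\{\Bb\text{-alternating permutations on }I\}.
$$
Moreover, $H_k(X^\R_\B;\Z)\cong\Z^{\beta_k}\oplus(\Z/2\Z)^{d_k}$, where $d_k=\sum_{i=0}^k(-1)^{k-i}(h_i-\beta_i)$.
\end{theorem}

For chordal $\B$, the bijection in Section~\ref{sec:chordal} turns this formula into \cite[Theorem~1.1]{CY}.
The proof in \cite{CY} depends on the EL-shellability of a poset $\hP_\B$, and Section~\ref{sec:EL} exhibits a flag building set for which that poset is not EL-shellable.
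We construct instead, in Section~\ref{sec:morse}, a Morse matching that needs no hypothesis on $\B$.
Its critical cells are the alternating block sequences of Definition~\ref{def:alt}, in which the pairs $e_j$ may be replaced by larger even sets.

\begin{theorem}\label{general}
Let $\B$ be any connected building set, with any ordering.
Then $2H_*(X^\R_\B;\Z)$ is the homology of a free chain complex whose basis in degree $k$ consists of the alternating block sequences $(e_1,\ldots,e_m)$ with $\sum_j(|e_j|-1)=k$.
In particular, $\beta_k(X^\R_\B)$ is at most the number of these sequences.
\end{theorem}

The differential cannot vanish for all building sets, since $X^\R_\B$ can have odd torsion \cite{CP17}.
Both theorems are proved in Section~\ref{sec:proof}.
In Section~\ref{sec:tori}, we attach to each $\Bb$-alternating permutation $x$ of length $2k$ an embedded $k$-torus $T_x\subseteq X^\R_\B$.

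\begin{theorem}\label{basis}
In the setting of Theorem~\ref{main}, the classes $[T_x]$ form a basis of $H_*(X^\R_\B;\Q)$.
\end{theorem}

Theorem~\ref{ring} gives the cup product in the dual basis.
This answers, for all flag building sets, the question raised for chordal ones in \cite[Problem~7.7]{CY}.
The product was previously described by permutations for the permutohedron \cite{CYring}, and by maps of poset homology groups in general \cite{Rains}.

For graphs, Theorem~\ref{main} takes an elementary form.

\begin{corollary}\label{graph}
Let $G$ be a simple graph on $2k$ vertices, with its edges numbered $1,2,\ldots$ in any order.
Then $a(G)$ is the number of ordered partitions $(e_1,\ldots,e_k)$ of the vertices into pairs with the following properties, where $I_j=e_1\cup\cdots\cup e_j$.
\begin{enumerate}
\item The two vertices of $e_j$ are joined by a path in $G|_{I_j}$. Let $w_j$ be the minimum, over such paths, of the largest edge number on the path.
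\item If $j$ is the first index after $i$ with $w_j>w_i$, then some path in $G|_{I_j}$ from $e_i$ to $e_j$ uses only edges numbered at most $w_i$.
\end{enumerate}
\end{corollary}

Section~\ref{sec:examples} contains the proof, together with two results on the \emph{venustus} building sets of \cite{CY}.
We characterize flag building sets by a hereditary form of this property.
We also construct a chordal building set whose nonzero Betti numbers are $1,3,3,2,3,3$, which disproves \cite[Conjecture~7.6]{CY}.
The last section lists some remaining questions.

\section{Preliminaries}

\subsection{Real toric manifolds of building sets}\label{sec:prelim}
Let $\B$ be a building set on $S$.
We allow $\B$ to be disconnected and $S$ to be empty.
A set is called even or odd according to its cardinality.
As in \cite{CY}, put
$$
\hP_\B=\{I\subseteq S \colon \text{every component of $\B|_I$ is even}\},
$$
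ordered by inclusion.
For $I\in\hP_\B$, consider the chain complex generated in degree $m$ by the chains $\emptyset=I_0\subsetneq I_1\subsetneq\cdots\subsetneq I_m=I$ in $\hP_\B$, whose differential deletes the inner elements with alternating signs.
We write $H^m([\emptyset,I])$ for its integral cohomology.
For $I\ne\emptyset$, this is the reduced cohomology in degree $m-2$ of the open interval $(\emptyset,I)$.

The toric variety of $P_\B$ is the closure of the image of $(\C^*)^S$ in $\prod_{J\in\B}\bP(\C^J)$.
This is the De Concini--Procesi model \cite{DP} of the coordinate subspaces indexed by $\B$.
Hence the following theorem applies; Henderson \cite{Hen} used it in this way for the permutohedron.

\begin{theorem}[{\cite[Theorem~3.7]{Rains}}]\label{rains}
For every building set $\B$,
$$
2H_k(X^\R_\B;\Z)\cong\bigoplus_{I\in\hP_\B}H^{|I|-k}([\emptyset,I]).
$$
\end{theorem}

We will also use the standard cell structure of $X^\R_\B$ \cite{DJ}.
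A \emph{nested set} is a subset $\cN\subseteq\B$ containing all components of $\B$, such that any two members are disjoint or comparable, and no union of two or more pairwise disjoint members lies in $\B$.
Nested sets index the faces of $P_\B$, and the face of $\cN$ has dimension $|S|-|\cN|$ \cite{Pos}.
The group $\Gamma=\{\pm1\}^S$ acts on $X^\R_\B$ with quotient $P_\B$, and it permutes the cells over a face transitively.
The stabilizer of such a cell fixes it pointwise and is generated by the sign changes on the members of $\cN$.

For $I\subseteq S$, let $\chi_I(g)=\prod_{i\in I}g_i$, and let a subscript $I$ denote the $\chi_I$-isotypic part of a rational representation of $\Gamma$.
The $\chi_I$-part of the cellular chain complex has one generator for each nested set all of whose members meet $I$ evenly.
Its differential is the signed sum of the ways to add one member.
For $I=S\in\hP_\B$, this is dual to the complex of $2$-divisible forests, which has the homology of $[\emptyset,S]$ by \cite[Theorem~3.2]{Rains}. Thus
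\begin{equation}\label{eq:top}
H_k(X^\R_\B;\Q)_S\cong H^{|S|-k}([\emptyset,S])\otimes\Q.
\end{equation}

Suppose that $\B$ is connected and $I$ is even.
Let $(K_\B)_I$ be the subcomplex of the nested set complex induced by the members meeting $I$ oddly.
Alexander duality gives $H_k(X^\R_\B;\Q)_I\cong\widetilde H_{k-1}((K_\B)_I;\Q)$, which is the summand in the formula of \cite{ST,CP17}.
Therefore $\B$ is \emph{venustus} in the sense of \cite{CY} exactly when $H_k(X^\R_\B;\Q)_I=0$ whenever $|I|\neq 2k$.

\subsection{Contractions and orderings}
The \emph{contraction} of $\B$ by $V\subseteq S$ is the building set
$$
\B/V=\{J\setminus V \colon J\in\B,\ J\not\subseteq V\}
$$
on $S\setminus V$.

\begin{lemma}\label{lem:contract}
Let $V\subseteq U\subseteq S$.
The components of $(\B/V)|_{U\setminus V}$ are the nonempty sets $K\setminus V$, where $K$ is a component of $\B|_U$.
If $V\in\hP_\B$, then $U\in\hP_\B$ if and only if $U\setminus V\in\hP_{\B/V}$.
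\end{lemma}
\begin{proof}
The first statement holds because $J\setminus V\subseteq U\setminus V$ if and only if $J\subseteq U$.
For the second, $K\cap V$ is a union of components of $\B|_V$, and so it is even.
\end{proof}

Listing the members by decreasing size gives an ordering of any building set.
Flag orderings are obtained as follows.

\begin{lemma}\label{lem:order}
Let $F_1,\ldots,F_r\subseteq S$, and let $\B^{(s)}$ be the smallest building set on $S$ containing $F_1,\ldots,F_s$.
Assume that each $F_s$ is a disjoint union of two members of $\B^{(s-1)}$.
For $J\in\B^{(r)}$, let $w(J)$ be the least $s$ with $J\in\B^{(s)}$.
List the non-singleton members of $\B^{(r)}$ by increasing $w$, and those with equal $w$ by decreasing size.
Then the list is a flag ordering.
\end{lemma}
\begin{proof}
Suppose that $J'$ precedes $J$ and meets it.
Then $w(J\cup J')\le w(J)$ and $J\cup J'\supseteq J$, so $J\cup J'$ equals or precedes $J$.
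Hence the list is an ordering.

A nonempty set $J$ belongs to $\B^{(s)}$ exactly when the sets $F_i\subseteq J$ with $i\le s$ form a connected hypergraph on $J$.
If $w(J)=s\ge1$, then $\B^{(s-1)}|_J$ has at least two components, and $F_s$ lies in $J$ and meets all of them.
By assumption, $F_s$ meets at most two.
So there are exactly two, and each is a singleton or precedes $J$.
\end{proof}

For a flag building set, one may take as $F_1,\ldots,F_r$ all non-singleton members in order of increasing size.
For $\B(G)$, one may take the edges of $G$ in any order.

\subsection{Acyclic matchings}
Let $\mathcal F$ be a finite family of finite sets.
A \emph{matching} on $\mathcal F$ is a collection of disjoint pairs of members that differ by one element.
Unmatched members are \emph{critical}, and a matching without critical members is \emph{perfect}.
Join any two members differing by one element by an arrow, pointing to the larger one if they are matched and to the smaller one otherwise.
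The matching is \emph{acyclic} if there is no directed cycle.
Given an acyclic matching on the faces of a simplicial complex, including the empty face, the augmented chain complex is homotopy equivalent to a free complex generated by the critical faces \cite{For}, \cite[Chapter~11]{Koz}.

We need three standard facts; compare \cite[Chapter~4]{Jon}.
\begin{enumerate}
\item[(M1)] If $f$ is an order-preserving map from $\mathcal F$ to a poset, then a union of acyclic matchings on the fibers of $f$ is acyclic.
\item[(M2)] Acyclic matchings on $\mathcal F_1$ and $\mathcal F_2$ give one on the family $\mathcal F_1\times\mathcal F_2$ of disjoint unions, whose critical members are the pairs of critical members.
\item[(M3)] If $\mathcal F$ is closed under adding and deleting a fixed element, then it has a perfect acyclic matching.
\end{enumerate}
For (M1), note that $f$ weakly decreases along every arrow.
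For (M2), match in the first coordinate when possible, and otherwise in the second.
A directed cycle is then constant in the first coordinate, and hence in both.
Finally, (M3) is a special case of (M2).

\section{A Morse matching on the poset of even subsets}\label{sec:morse}

In this section, $\B$ is an arbitrary building set on $S$.
A \emph{filtration} $\Bb$ is a sequence of building sets $\B_0\subseteq\cdots\subseteq\B_N=\B$ in which $\B_0$ consists of the singletons and each step adds at most one member.
An ordering gives a filtration.
Restricting or contracting every term of a filtration gives filtrations $\Bb|_U$ and $\Bb/V$.

A \emph{block sequence} is a possibly empty sequence $(e_1,\ldots,e_m)$ of disjoint nonempty even subsets of $S$.
We identify it with the chain $\{I_1,\ldots,I_m\}$, where $I_j=e_1\cup\cdots\cup e_j$.
As before, $\tau_j$ is the least $t$ such that $e_j$ lies in one component of $\B_t|_{I_j}$.
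If all the times exist, then each component of $\B|_{I_j}$ is a union of blocks, and so $I_j\in\hP_\B$.

\begin{definition}\label{def:alt}
A block sequence is \emph{alternating} if all its times exist and the following hold.
\begin{enumerate}
\item[(A1)] For $t<\tau_j$, each component of $\B_t|_{I_j}$ meets $e_j$ in an empty or odd set.
\item[(A2)] If $j$ is the first index after $i$ with $\tau_j>\tau_i$, then the component of $\B_{\tau_i}|_{I_j}$ containing $e_i$ meets $e_j$.
\end{enumerate}
Let $\Alt(\Bb)$ be the set of alternating block sequences with union $S$.
Let $\Alt^+(\Bb)$ be the set of alternating block sequences for which (A1) and (A2) remain true after formally appending
$$
e_{m+1}=S\setminus I_m,\qquad I_{m+1}=S,\qquad \tau_{m+1}=N+1.
$$
\end{definition}

The set $\Alt^+(\Bb)$ is needed only for the induction.

\begin{lemma}\label{lem:parity}
Let $\mathbf e=(e_1,\ldots,e_m)$ be a block sequence all of whose times exist.
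\begin{enumerate}
\item Every odd component of $\B$ meets $e_{m+1}$ in an odd set.
\item If $\B$ has an even component, then $\mathbf e\notin\Alt^+(\Bb)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each of $e_1,\ldots,e_m$ is even and lies in one component of $\B$.
Hence $|K|\equiv|K\cap e_{m+1}|\pmod 2$ for every component $K$, which gives (1).

Suppose that $K$ is even and $\mathbf e\in\Alt^+(\Bb)$.
By (A1) with $j=m+1$ and $t=N$, the set $K$ misses $e_{m+1}$.
Let $e_i$ be the last block contained in $K$.
By (A2), $K$ meets $e_j$ for some $i<j\le m+1$, a contradiction.
\end{proof}

For $N\ge1$, let $\Bb'$ be the filtration of $\B'=\B_{N-1}$ obtained by dropping the last term.
If $\B'=\B$, the sets $\Alt$ and $\Alt^+$ do not change.
Suppose that $\B\setminus\B'=\{J\}$.
When $J$ is even, $\mathbf a=(a_1,\ldots,a_{p-1})\in\Alt^+(\Bb'|_J)$, and $\mathbf b=(b_1,\ldots,b_q)$ is a block sequence in $S\setminus J$, put
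$$
\mathbf a\circ\mathbf b=(a_1,\ldots,a_{p-1},\ J\setminus(a_1\cup\cdots\cup a_{p-1}),\ b_1,\ldots,b_q).
$$
The middle block is even, and it is nonempty by Lemma~\ref{lem:parity}.

\begin{lemma}\label{lem:rec}
If $\B\setminus\B'=\{J\}$, then
$$
\Alt(\Bb)=\Alt(\Bb')\ \sqcup\ \bigl(\Alt^+(\Bb'|_J)\circ\Alt(\Bb'/J)\bigr).
$$
If in addition every component of $\B$ is odd, then
$$
\Alt^+(\Bb)=\Alt^+(\Bb')\ \sqcup\ \bigl(\Alt^+(\Bb'|_J)\circ\Alt^+(\Bb'/J)\bigr).
$$
In both formulas the second set is omitted when $J$ is odd.
\end{lemma}
\begin{proof}
We prove the two formulas together.
For the second, Lemma~\ref{lem:parity}(1) shows that two conditions are automatic: (A1) for $j=m+1$ and $t=N$, and (A2) for an index $i$ with $\tau_i=N$.
In each formula, the sequences with $\tau_1,\ldots,\tau_m<N$ therefore form the first set on the right.

Consider a sequence on the left with $\tau_p=N$ for some $p\le m$.
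The component of $\B|_{I_p}$ containing $e_p$ is not in $\B'$, so it is $J$.
Thus $e_p\subseteq J\subseteq I_p$, and in particular $p$ is unique.
We claim that $I_p=J$.
Otherwise, let $e_i$ be the last block before $e_p$ that is not contained in $J$.
The index $j$ given by (A2) satisfies $i<j\le p$, so $e_j\subseteq J$.
But $e_i$ and $e_j$ lie in the same component of $\B|_{I_p}$, a contradiction.
Hence $I_p=J$, and $J$ is even.

Now consider any block sequence with $I_p=J$.
We have $\tau_p=N$, (A1) for $j\le p$, and (A2) for $i<p$ exactly when $(e_1,\ldots,e_{p-1})\in\Alt^+(\Bb'|_J)$.
Here (A1) for the appended block prevents the even set $e_p$ from lying in one component before time $N$.
Given this, (A2) for $i=p$ is vacuous in the first formula and automatic in the second.
The remaining conditions involve only the indices after $p$.
By Lemma~\ref{lem:contract} and the equality $\B/J=\B'/J$, they say that $(e_{p+1},\ldots,e_m)$ belongs to $\Alt(\Bb'/J)$ or to $\Alt^+(\Bb'/J)$, respectively.
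\end{proof}

Let $\cC^+(\B)$ be the family of all chains in $\hP_\B\setminus\{\emptyset\}$, including the empty chain.
Let $\cC(\B)$ be the subfamily of chains with union $S$.
Thus $\cC(\B)$ is empty if $S\notin\hP_\B$, and consists of the empty chain if $S=\emptyset$.

\begin{lemma}\label{lem:perfect}
If $\B$ has an even component $W$, then $\cC^+(\B)$ has a perfect acyclic matching.
\end{lemma}
\begin{proof}
Send a chain $c$ to the largest element of $c\cup\{\emptyset\}$ that does not contain $W$.
This map is order-preserving.
For $U\in\hP_\B$, the components of $\B|_{U\cup W}$ are $W$ and the components of $\B|_U$ outside $W$.
Hence $U\cup W\in\hP_\B$, and the fiber over $U$ is closed under adding and deleting $U\cup W$.
Apply (M3) and (M1).
\end{proof}

The next theorem is the key step.
The induction on the members of $\B$ follows the blow-up arguments of \cite{Rains,Vol}.
Sorting chains by their first new element was used in \cite{CYdec} to compare M\"obius numbers of graphs.

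\begin{theorem}\label{thm:morse}
For every filtration $\Bb$, the families $\cC(\B)$ and $\cC^+(\B)$ have acyclic matchings whose sets of critical chains are $\Alt(\Bb)$ and $\Alt^+(\Bb)$, respectively.
\end{theorem}
\begin{proof}
We use induction on $N$, for all ground sets at once.
If $N=0$, then $\hP_\B=\{\emptyset\}$ and the empty matchings suffice.
Let $N\ge1$.
We may assume that $\B\setminus\B'=\{J\}$.
For $\cC^+(\B)$ we may also assume, by Lemmas~\ref{lem:parity}(2) and~\ref{lem:perfect}, that all components of $\B$ are odd.
Thus Lemma~\ref{lem:rec} applies.

We have $\hP_{\B'}\subseteq\hP_\B$; call the elements of the difference \emph{new}.
If $J$ is not a component of $\B|_U$, then $\B|_U$ and $\B'|_U$ have the same components.
So if $U$ is new, then $J$ is a component of $\B|_U$, and the other components of $\B|_U$ are even components of $\B'|_U$.
This has two consequences:
\begin{enumerate}
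\item[(a)] if there is a new element, then $J$ is new;
\item[(b)] if $U\ne J$ is new, then $\B'|_U$ has an even component.
\end{enumerate}

Suppose that $J$ is not new.
Then $\hP_\B=\hP_{\B'}$ by (a).
Moreover, either $J$ is odd or $\B'|_J$ has an even component, so the second sets in Lemma~\ref{lem:rec} are empty.
The matchings for $\Bb'$ have the required critical chains.

Suppose that $J$ is new.
Send a chain to its smallest new element, or to a symbol $*$ if it has none.
This map is order-preserving when the new elements are ordered by reverse inclusion and $*$ is placed below them.
On $\cC(\B)$, the fiber over $*$ is $\cC(\B')$.
Cutting a chain at $U$ and using Lemma~\ref{lem:contract}, we identify the fiber over a new element $U$ with
$$
\cC^+(\B'|_U)\times\cC(\B/U).
$$
For $U\neq J$, this fiber has a perfect acyclic matching by (b), Lemma~\ref{lem:perfect}, and (M2).
For $U=J$, we have $\B/J=\B'/J$.
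The induction hypothesis and (M2) give an acyclic matching on this fiber with critical set $\Alt^+(\Bb'|_J)\circ\Alt(\Bb'/J)$.
On the fiber over $*$, induction gives the critical set $\Alt(\Bb')$.
By (M1) and Lemma~\ref{lem:rec}, the union of these matchings is as required.

For $\cC^+(\B)$, the fibers are $\cC^+(\B')$ and $\cC^+(\B'|_U)\times\cC^+(\B/U)$, and the same argument applies with the second formula of Lemma~\ref{lem:rec}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The alternating block sequences with union $I$ are the elements of $\Alt(\Bb|_I)$, and there are none unless $I\in\hP_\B$.
For $\emptyset\ne I\in\hP_\B$, deleting $I$ identifies $\cC(\B|_I)$ with the faces of the order complex of $(\emptyset,I)$.
By Theorem~\ref{thm:morse}, $H^*([\emptyset,I])$ is computed by a free cochain complex with one generator in degree $m$ for each element of $\Alt(\Bb|_I)$ having $m$ blocks.
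This is also true for $I=\emptyset$.
Give such a generator the degree $|I|-m=\sum_j(|e_j|-1)$, sum over $I$, and apply Theorem~\ref{rains}.
\end{proof}

Flagness enters only through the following lemma.

\begin{lemma}\label{lem:pairs}
For a flag ordering, every block of an alternating block sequence has two elements.
\end{lemma}
\begin{proof}
Fix $j$, and let $t$ be least such that some component $K$ of $\B_t|_{I_j}$ contains two elements of $e_j$.
Then $1\le t\le\tau_j$ and $K=J_t$.
So $K$ is the union of two members of $\B_{t-1}|_{I_j}$, each of which contains at most one element of $e_j$.
Hence $|K\cap e_j|=2$.
By (A1) we have $t=\tau_j$, and therefore $e_j\subseteq K$.
\end{proof}

From now on we identify a sequence of disjoint pairs with the permutation that writes each pair in decreasing order.

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (A1) is automatic for a block of size two.
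By Lemma~\ref{lem:pairs}, $\Alt(\Bb|_I)$ is therefore the set of $\Bb$-alternating permutations on $I$.
If $I\in\hP_\B$ and $|I|=2k$, then all critical chains have $k$ blocks, and so
\begin{equation}\label{eq:conc}
H^k([\emptyset,I])\cong\Z^{|\Alt(\Bb|_I)|}
\qquad\text{and}\qquad
H^m([\emptyset,I])=0\quad\text{for }m\ne k.
\end{equation}
By Theorem~\ref{rains}, the group $2H_k(X^\R_\B;\Z)$ is free of the asserted rank.
Hence $H_k(X^\R_\B;\Z)\cong\Z^{\beta_k}\oplus(\Z/2\Z)^{d_k}$ for some $d_k$.
The universal coefficient theorem gives $h_k=\beta_k+d_k+d_{k-1}$, which determines $d_k$.
\end{proof}

Taking Euler characteristics in \eqref{eq:conc}, we obtain the M\"obius function of $\hP_\B$ for flag $\B$:
\begin{equation}\label{eq:mobius}
\mu(\emptyset,I)=(-1)^{|I|/2}\,|\Alt(\Bb|_I)|.
\end{equation}

\section{Tori and cup products}\label{sec:tori}

In this section, $\B$ is a flag building set on $S\subseteq[n+1]$ with a fixed flag ordering, and coefficients are rational.
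For a finite set $b$, let $Y_b$ be the real toric manifold of the building set of all nonempty subsets of $b$.
It is a point if $|b|=1$, and the circle $\bP(\R^b)$ if $|b|=2$.

An ordered partition $(b_1,\ldots,b_r)$ of $S$ defines a $\Gamma$-equivariant map
\begin{equation}\label{eq:phi}
Y_{b_1}\times\cdots\times Y_{b_r}\longrightarrow X^\R_\B\subseteq\prod_{J\in\B}\bP(\R^J).
\end{equation}
Its $J$-coordinate is the $(J\cap b)$-coordinate of the point of $Y_b$, viewed in $\bP(\R^J)$, where $b$ is the last block meeting $J$.
On the dense orbits, this is the limit of scaling the coordinates in $b_i$ by $\lambda^i$ as $\lambda\to\infty$, so the image does lie in $X^\R_\B$.
These maps are compatible with refining the partition.
They are instances of the operad maps of \cite{Rains}.

Let $x=(x_1x_2/\cdots/x_{2k-1}x_{2k})$ be a permutation on $I\subseteq S$.
Apply \eqref{eq:phi} to the pairs of $x$, followed by the singletons of $S\setminus I$ in increasing order.
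This gives a map $\phi_x$ from a $k$-torus to $X^\R_\B$, with image $T_x$.
Orient the $j$th circle by the ratio of the coordinate $x_{2j}$ to the coordinate $x_{2j-1}$, and let $\theta_j$ be the corresponding class of degree one.
Orient the torus by $\theta_1\cdots\theta_k$, and let $[T_x]$ be the image of its fundamental class.
Changing the sign of one coordinate in a pair reverses its circle, so $[T_x]\in H_k(X^\R_\B)_I$.
Interchanging the two entries of a pair negates $[T_x]$.

Call $x$ \emph{admissible} if all its times exist, or equivalently, if all $I_j$ belong to $\hP_\B$.
In this case $\phi_x$ is an embedding, because the $J_{\tau_j}$-coordinate recovers the $j$th factor.
If some $\tau_j$ does not exist, then $\phi_x$ is independent of the $j$th factor, and $[T_x]=0$.

\begin{lemma}\label{lem:six}
Let $u$ be a sequence of $k$ disjoint pairs, and let $1\le i<k$. Then
$$
\sum_{u'}\sgn(u')\,[T_{u'}]=0,
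$$
where $u'$ runs over the six sequences obtained by redistributing the entries of the $i$th and $(i+1)$st pairs of $u$.
\end{lemma}
\begin{proof}
First consider $Y_b$ with $|b|=4$.
Its nested sets with even members are $\{b\}$ and the six sets $\{p,b\}$ with $|p|=2$.
By Section~\ref{sec:prelim}, the six tori span $H_2(Y_b)_b$ subject to a single relation, in which every coefficient is nonzero.
The symmetric group of $b$ permutes the six tori transitively and preserves the line spanned by this relation.
The transposition of a pair $p$ preserves the torus $(p/\,b\setminus p)$ and reverses its orientation.
So the line is the sign representation, and the relation is the stated one.

In general, take the product with the other $k-2$ circles and apply \eqref{eq:phi} to the partition in which the two pairs are merged.
\end{proof}

Fix the matching on $\cC(\B|_I)$ constructed in Theorem~\ref{thm:morse}.
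An admissible sequence $u$ on $I$ is a maximal member of this family.
If it is not alternating, it is matched with the chain obtained by deleting one set $I_i$.
We then write $u\to u'$ for each admissible $u'\ne u$ that differs from $u$ only in $I_i$.
This relation has no cycles, because the matching is acyclic.
For $x\in\Alt(\Bb|_I)$, put
$$
c(u,x)=\sgn(u)\sgn(x)\sum_{u=u_0\to u_1\to\cdots\to u_\ell=x}(-1)^\ell,
$$
where $\ell=0$ is allowed.
Put $c(u,x)=0$ if $u$ is not admissible.
Repeated use of Lemma~\ref{lem:six} gives
\begin{equation}\label{eq:straight}
[T_u]=\sum_{x\in\Alt(\Bb|_I)}c(u,x)\,[T_x].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{basis}]
Let $I\in\hP_\B$ with $|I|=2k$.
We first work in $X^\R_{\B|_I}$.
The $\chi_I$-part of its cellular $k$-chains has one generator for each nested set $\cN$ consisting of $k$ even members.
Remove from each $J\in\cN$ the members of $\cN$ properly contained in it.
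The remaining sets are nonempty and even and partition $I$, so they are pairs.
List them in an order compatible with inclusion in $\cN$.
This gives an admissible $u$ for which the components of the $\B|_{I_j}$ are exactly the members of $\cN$.
Thus $T_u$ is the union of the closed cells over the face of $\cN$, and the generator is a multiple of its fundamental cycle.

By \eqref{eq:straight}, the classes $[T_x]$ with $x\in\Alt(\Bb|_I)$ span $H_k(X^\R_{\B|_I})_I$.
By \eqref{eq:top} and \eqref{eq:conc}, they form a basis of it.
The projection $\pi_I\colon X^\R_\B\to X^\R_{\B|_I}$ commutes with the maps $\phi_x$, so the same classes are independent in $H_k(X^\R_\B)_I$.
Different sets $I$ have different characters, and the total number of classes in degree $k$ is $\beta_k$ by Theorem~\ref{main}.
\end{proof}

The proof also shows that $H_*(X^\R_\B)_I$ lies in degree $|I|/2$, and that $\pi_I$ is injective on it.
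In particular, every connected flag building set is venustus.
Let $\{\alpha_x\}$ be the basis of $H^*(X^\R_\B)$ dual to the basis $\{[T_x]\}$.

\begin{theorem}\label{ring}
Let $\B$ be a connected flag building set, and let $x$ and $y$ be $\Bb$-alternating permutations on $I$ and $I'$.
If $I\cap I'\neq\emptyset$, then $\alpha_x\alpha_y=0$. Otherwise,
$$
\alpha_x\alpha_y=\sum_z(-1)^{\kappa(z)}\,c(z|_I,x)\,c(z|_{I'},y)\,\alpha_z .
$$
Here $z$ runs over the $\Bb$-alternating permutations on $I\cup I'$ each of whose pairs lies in $I$ or in $I'$.
The words $z|_I$ and $z|_{I'}$ are the corresponding subsequences, and $\kappa(z)$ is the number of times a pair in $I'$ precedes a pair in $I$.
\end{theorem}
\begin{proof}
The product has degree $(|I|+|I'|)/2$ and character $\chi_{I\triangle I'}$.
Hence it vanishes unless $I$ and $I'$ are disjoint.
In that case it is a combination of the $\alpha_z$ with $z$ on $I\cup I'$.

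The cohomology of the torus of $z$ has a basis of monomials $\theta_A=\prod_{j\in A}\theta_j$, and the character of $\theta_A$ is that of the union of the pairs indexed by $A$.
So $\phi_z^*\alpha_x=0$ unless $I$ is such a union, and then $\phi_z^*\alpha_x$ is a multiple of $\theta_A$.
The multiple is the value of $\alpha_x$ on the subtorus indexed by $A$.
The class of this subtorus and $[T_{z|_I}]$ both lie in $H_*(X^\R_\B)_I$ and have the same image under $\pi_I$, so they are equal.
By \eqref{eq:straight}, $\phi_z^*\alpha_x=c(z|_I,x)\,\theta_A$.
Similarly, $\phi_z^*\alpha_y=c(z|_{I'},y)\,\theta_{A^c}$.
Finally, $\theta_A\theta_{A^c}$ takes the value $(-1)^{\kappa(z)}$ on the fundamental class.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Graph associahedra}
By \cite{CP15}, $a(G)=|\mu(\emptyset,V(G))|$ in $\hP_{\B(G)}$ if all components of $G$ are even, and $a(G)=0$ otherwise.

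\begin{proof}[Proof of Corollary~\ref{graph}]
Apply Lemma~\ref{lem:order} to the numbered edges.
By \eqref{eq:mobius}, it suffices to translate the definition of $\Alt(\Bb)$.
Condition (1) says that the times exist.
The first member $J$ with $e_j\subseteq J\subseteq I_j$ is the component $L_j$ of $\B^{(w_j)}|_{I_j}$ containing $e_j$, so $J_{\tau_j}=L_j$.

If $i<j$ and $w_i=w_j$, then $L_i$ and $L_j$ both contain the edge with this number.
Hence $L_i\subsetneq L_j$ and $\tau_j<\tau_i$.
For $i<j$, it follows that $\tau_j>\tau_i$ if and only if $w_j>w_i$.
The component of $\B^{(w_i)}|_{I_j}$ containing $e_i$ contains $L_i$, so it belongs to $\B_{\tau_i}$.
As $\B_{\tau_i}\subseteq\B^{(w_i)}$, it is also a component of $\B_{\tau_i}|_{I_j}$.
Thus (A2) is condition (2).
\end{proof}

\begin{example}
Let $G$ be the path with edges $ab,bc,cd$, numbered $p,q,r$, where $p<r$ by symmetry.
Three sequences satisfy (1).
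The sequence $(cd/ab)$ always satisfies (2), the sequence $(ab/cd)$ does so when $q<p$, and $(bc/ad)$ does so when $q>p$.
So the count is $a(G)=2$ for every numbering.
This path is the induced subgraph on which the formula of \cite{CY} fails for cycles of length at least five.
\end{example}

\subsection{Chordal nestohedra}\label{sec:chordal}
Let $\B$ be chordal.
List its non-singleton members by decreasing minimum, and those with equal minimum by decreasing size.
For the permutohedron, essentially this order appears in \cite{Ais}.
It is an ordering by the argument of Lemma~\ref{lem:order}, and it is flag because $J=\{\min J\}\sqcup(J\setminus\{\min J\})$.

Recall that $x$ is a \emph{$\B$-permutation} if, for every $i$, the elements $x_i$ and $\max\{x_1,\ldots,x_i\}$ lie in one component of $\B|_{\{x_1,\ldots,x_i\}}$.
To avoid confusion, we call $x$ \emph{down-up} if $x_1>x_2<x_3>\cdots$.
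The formula of \cite{CY} counts down-up $\B|_I$-permutations.

\begin{proposition}
For every even set $I$, rearranging pairs gives a bijection between the $\Bb$-alternating permutations on $I$ and the down-up $\B|_I$-permutations.
\end{proposition}
\begin{proof}
Let $x$ be an admissible sequence of pairs, and let $K_j$ be the component of $\B|_{I_j}$ containing $e_j$.
Make the pairs into a forest, in which $e_j$ is an ancestor of $e_i$ when $K_i\subsetneq K_j$.
The admissible sequences with this forest are its listings with children before parents.
The components of $\B|_{I_j}$ are the trees of the subforest on $e_1,\ldots,e_j$.

Say that $x$ has \emph{type A} if each $e_j$ has the largest minimum among the roots of this subforest.
Say that it has \emph{type B} if $\max I_j\in K_j$ for each $j$.
Choosing the pairs from right to left shows that every forest has exactly one listing of each type.

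A down-up $\B|_I$-permutation is admissible of type B.
Conversely, a sequence of type B is a $\B|_I$-permutation, because $\{v\in K_j \colon v>x_{2j}\}\in\B$ by chordality.

For our ordering, $J_{\tau_j}=\{v\in K_j \colon v\ge x_{2j}\}$, so $\tau_j>\tau_i$ means $x_{2j}<x_{2i}$.
The component in (A2) is obtained from the component of $\B|_{I_j}$ containing $e_i$ by deleting the elements below $x_{2i}$.
Hence (A2) says that, for the first $j>i$ with $x_{2j}<x_{2i}$,
$$
x_{2j-1}>x_{2i}\quad\text{and}\quad e_j\text{ is an ancestor of }e_i.
$$
Since $x_{2j-2}\ge x_{2i}$, the first condition holds for all $i$ exactly when $x$ is down-up.
The second holds for all $i$ exactly when $x$ has type A.
Indeed, it implies that every root $e_i\neq e_j$ of the $j$th subforest has $x_{2i}<x_{2j}$.
If it fails for $i$ and $j$, then the root above $e_i$ in that subforest is some $e_h$ with $i\le h<j$, and $x_{2h}\ge x_{2i}>x_{2j}$.

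It remains to show that being down-up is the same condition on the forest for both types.
We claim that it says that no pair lies entirely above its parent in numerical order.
If $x_{2i}>x_{2i+1}$, then in either type $e_i$ cannot be a root of the $(i+1)$st subforest, so $e_{i+1}$ is its parent.
Conversely, suppose that a child $e_i$ of $e_j$ has $x_{2i}>x_{2j-1}$.
In type A, we have $x_{2j-2}\ge x_{2i}$.
In type B, the member $\{v\in K_j \colon v>x_{2j-1}\}$ of $\B|_{I_{j-1}}$ contains $e_i$ and $\max I_{j-1}$, so $i=j-1$.
In both cases $x_{2j-2}>x_{2j-1}$.
\end{proof}

\subsection{Betti numbers that are not unimodal}
It is conjectured in \cite[Conjecture~7.6]{CY} that the Betti numbers of $X^\R_\B$ are unimodal for every venustus $\B$.
This fails already for chordal building sets.

\begin{theorem}\label{thm:unimodal}
Every sequence consisting of $1$ followed by a concatenation of strings $(2)$ and $(3,3)$ is the sequence of nonzero Betti numbers of $X^\R_\B$ for some connected chordal building set $\B$.
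In particular, $(1,3,3,2,3,3)$ occurs in dimension $10$, and the number of peaks is unbounded.
\end{theorem}
\begin{proof}
Let $Q$ be a finite poset with a least element $v$.
Its singletons and nonempty order ideals form a connected building set $\B$.
It is chordal for any order-reversing labeling, because the least label in an ideal then belongs to a maximal element of that ideal.
In $\B|_U$, every element outside the largest ideal contained in $U$ is a singleton component.
So $\hP_\B$ is the poset of even ideals.

Let $A$ be a two-element antichain.
Let $R=\{a,b,c,d\}$ have only the relations $a<d$ and $b<d$.
Take the ordinal sum $Q=\{v\}\oplus Q_1\oplus\cdots\oplus Q_r$, where each $Q_i$ is a copy of $A$ or $R$.
A nonempty even ideal is the union of $D_i=\{v\}\cup Q_1\cup\cdots\cup Q_{i-1}$ and an odd ideal of $Q_i$, for a unique $i$.
Let $s_i$ be the sum of $\mu(\emptyset,I)$ over the even ideals $I\subseteq D_i$, so that $s_1=1$.

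If $Q_i=A$, each of its two odd ideals gives the M\"obius value $-s_i$, and $s_{i+1}=-s_i$.
If $Q_i=R$, its odd ideals $\{a\}$, $\{b\}$, $\{c\}$, $\{a,b,c\}$, $\{a,b,d\}$ give the values
$$
-s_i,\quad -s_i,\quad -s_i,\quad 2s_i,\quad s_i,
$$
and $s_{i+1}=s_i$.
Hence $|s_i|=1$ for all $i$.
By Theorem~\ref{main} and \eqref{eq:mobius}, a copy of $A$ contributes the Betti number $2$, and a copy of $R$ contributes the two consecutive Betti numbers $3,3$.
The poset $\{v\}\oplus R\oplus A\oplus R$ has $11$ elements and gives the stated example.
\end{proof}

\subsection{Failure of EL-shellability}\label{sec:EL}
Let $S=P\sqcup Q\sqcup\{u,v\}$ with $|P|=|Q|=3$.
Let $\B$ consist of $S$, the singletons, the nonempty subsets of $P$ and of $Q$, and the sets
$$
P'\cup Q'\quad\text{and}\quad P'\cup Q'\cup\{u\},\qquad\text{where } P'\subseteq P,\ Q'\subseteq Q,\ |P'|,|Q'|\ge2 .
$$
This is a connected flag building set.

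\begin{proposition}
For this building set, $\hP_\B$ is not EL-shellable.
\end{proposition}
\begin{proof}
Suppose that an edge labeling gives every interval a unique increasing maximal chain.
For pairs $p\subset P$ and $q\subset Q$, the interval $[\emptyset,p\cup q]$ has the two atoms $p$ and $q$.

Fix $q$ and put $U=P\cup q\cup\{u\}$.
For each $p$, the only maximal chain of $[p,U]$ is $p\subset p\cup q\subset U$, so it is increasing.
If the increasing chain of $[\emptyset,p\cup q]$ passes through $p$, it therefore extends to an increasing maximal chain of $[\emptyset,U]$.
This can happen for at most one $p$.

Thus, in at most three of the nine intervals $[\emptyset,p\cup q]$, the increasing chain passes through $p$.
By symmetry, it passes through $q$ in at most three of them.
This is a contradiction.
\end{proof}

\subsection{Nestohedra that are not flag}
A \emph{minor} of $\B$ is a contraction of a restriction.
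The \emph{cone} of a connected building set on $S$ is obtained by adding a new element $o$ and the two members $\{o\}$ and $S\cup\{o\}$.
The next proposition shows that flagness is the weakest hypothesis stable under these operations for which each $I$ contributes only in degree $|I|/2$.

\begin{proposition}\label{prop:max}
A building set is flag if and only if the cone of each of its connected minors is venustus.
\end{proposition}
\begin{proof}
Restrictions of flag building sets are flag, and so are cones of connected ones.
For a non-singleton member $M$ of $\B/V$, choose a minimal $J\in\B$ with $J\setminus V=M$; a splitting of $J$ into two members then induces one of $M$.
So contractions preserve flagness too, and necessity follows from Section~\ref{sec:tori}.

Suppose that $\B$ is not flag.
Let $J$ be a minimal non-singleton member that is not a disjoint union of two members.
By Lemma~\ref{lem:order}, the members properly contained in $J$ generate a flag building set, which cannot contain $J$.
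Hence the maximal members properly contained in $J$ are disjoint, and there are at least three of them.
Choose one element from each of three of them, and contract $\B|_J$ by all the other elements.
The resulting minor consists of three singletons and their union.
The cone of this minor has a four-element ground set $I$, and its poset of even subsets is $\{\emptyset,I\}$.
By \eqref{eq:top}, $I$ contributes to $\beta_3$, so the cone is not venustus.
\end{proof}

\section{Open problems}

Proposition~\ref{prop:max} does not characterize the individual venustus building sets, as asked in \cite[Problem~7.2]{CY}.
For example, the building set of $\R\bP^2$ is venustus but not flag.
Theorem~\ref{general} suggests a related question.

\begin{problem}
Which building sets have an ordering for which the bound in Theorem~\ref{general} is attained in every degree?
\end{problem}

Theorem~\ref{thm:unimodal} does not decide unimodality for graphs.
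It is known for graphs with a Hamiltonian cycle or a universal vertex \cite{CYdec}.

\begin{problem}
Can the sequences of Corollary~\ref{graph} be used to prove that $\beta_k(X^\R_{\B(G)})$ is unimodal in $k$ for every graph $G$?
\end{problem}

\end{document}
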